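\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
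\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Exact Constants in $L^2$ Extensions]{Exact Constants in $L^2$ Extensions and a Correlation Inequality for Bergman Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a holomorphic map from a weakly pseudoconvex K\"ahler manifold to the unit disc. We solve the optimal $L^2$ extension problem of openness type for the preimage of an arbitrary open set and an arbitrary divisor. The best constant, over all such manifolds and all semi-positive weights, equals the best constant of the unweighted problem in one variable. For maps to an open Riemann surface $W$ with a Green function, and a neighborhood $U$ of a point whose loops are contractible in $W$, the best constant is $\pi B_U/c_W^2$, where $B_U$ is the Bergman kernel and $c_W$ is the logarithmic capacity.

Both results come from a correlation inequality: the Bergman kernel of a fibre product over the disc is dominated by the product of the kernels of the factors, divided by the kernel of the disc. We also obtain the exact constants for extension from several fibres, and a sharp subadditivity for weighted Bergman kernels.
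\end{abstract}

\subjclass[2020]{32D15, 32A36, 32W05, 30C40, 46E22}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The theorem of Ohsawa and Takegoshi \cite{OT} extends holomorphic functions from a subvariety with an $L^2$ bound that does not depend on the plurisubharmonic (psh) weight. Its optimal form is due to B\l ocki \cite{Blocki2013} and Guan-Zhou \cite{GZ2012,GZ2015}, who used it to settle Suita's conjecture. Other proofs were given by Berndtsson-Lempert \cite{BL} and Chen \cite{Chen}. Xu and Zhou \cite{XZ} studied the variant in which the section is given on a neighborhood of the subvariety. They called it the problem of \textbf{openness type}, and its optimal version reads as follows.
\begin{quotation}\itshape
Let $S$ be an analytic subset of a complex manifold $\Omega$ and let $\Omega'$ be an open neighborhood of $S$. Find the least $C$ such that, for all semi-positive weights, each holomorphic section $f$ on $\Omega'$ agrees along $S$ with a holomorphic section $F$ on $\Omega$ satisfying $\|F\|^2\leq C\|f\|^2$.
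\end{quotation}

We fix the setting before recalling what is known.

\begin{definition}
A \textbf{semi-positive triple} $(\Omega,E,\varphi)$ consists of a weakly pseudoconvex K\"ahler manifold $\Omega$ (possibly disconnected), a Hermitian holomorphic vector bundle $E$ and a quasi-psh function $\varphi$, such that
\[
\ddbar\varphi\geq\rho\quad\text{and}\quad\sqrt{-1}\Theta(E)+\rho\otimes\mathrm{Id}_E\geq_{\mathrm{Nak}}0
\]
for some continuous real $(1,1)$-form $\rho$.
\end{definition}

For an $E$-valued form $f=u\,dz_1\wedge\cdots\wedge dz_n$, where $n=\dim\Omega$, we write $|f|^2$ for the measure $|u|_E^2d\lambda$. If $\Omega'\subset\Omega$ is open, $A^2(\Omega',\varphi)$ is the space of holomorphic sections of $K_\Omega\otimes E$ on $\Omega'$ with $\|f\|^2=\int_{\Omega'}|f|^2e^{-\varphi}<+\infty$, and $B_{\Omega',\varphi}$ is its reproducing kernel. A zero weight is omitted from the notation, and $\calI(\varphi)$ denotes the multiplier ideal sheaf.

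\begin{theorem}[{Xu-Zhou \cite[Theorem 1.3]{XZ}}]\label{Thm:XZ}
Let $(\Omega,E,\varphi)$ be a semi-positive triple, $\Psi<0$ a psh function on $\Omega$, and $a>0$. For each $f\in A^2(\{\Psi<-a\},\varphi)$ there is an $F\in A^2(\Omega,\varphi)$ such that $F-f$ has coefficients in $\calI(\varphi+\Psi)$ and $\|F\|^2\leq e^a\|f\|^2$.
\end{theorem}

The unweighted case of one point is due to B\l ocki \cite{Blocki2014}, and quasi-psh $\Psi$ are treated in \cite{XZII}. These results, like the convexity in \cite{BL} and Guan's concavity \cite{Guan2019}, concern the sublevel sets of a function with poles on $S$. For any other neighborhood, they are applied to a sublevel set contained in it, and the rest of the neighborhood is discarded.

In this article we determine the constant for neighborhoods of arbitrary shape that are pulled back from a Riemann surface. Let $g:\Omega\to W$ be a holomorphic map to an open Riemann surface, $U\subset W$ an open set, and $\Lambda$ an effective divisor on $U$, possibly infinite. We say that $F$ \textbf{agrees with $f$ over $\Lambda$} if, on $g^{-1}(U)$, the coefficients of $F-f$ lie in the ideal sheaf $g^*\calO(-\Lambda)\cdot\calI(\varphi)$. Our first main result is an explicit formula.

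\begin{theorem}\label{Main:Surface}
Let $W$ be an open Riemann surface with Green function $G_W$. Let $U$ be an open neighborhood of $z_0\in W$ all of whose loops are contractible in $W$. Let $(\Omega,E,\varphi)$ be a semi-positive triple and $g:\Omega\to W$ a holomorphic map. Then for each $f\in A^2(g^{-1}(U),\varphi)$ there is an $F\in A^2(\Omega,\varphi)$ that agrees with $f$ over $[z_0]$ and satisfies
\begin{equation}\label{Eq:Surface}
\int_\Omega|F|^2e^{-\varphi}\leq\frac{\pi B_U(z_0,z_0)}{c_W(z_0)^2}\int_{g^{-1}(U)}|f|^2e^{-\varphi}.
\end{equation}
For every such $(W,U,z_0)$, no smaller constant has this property.
\end{theorem}

Here $c_W(z_0)=\lim_{z\to z_0}e^{G_W(z,z_0)}/|z-z_0|$, computed in the same local coordinate as $B_U$. If $W$ is the unit disc $\DD$, there is no restriction on $U$. For $z_0=0$ and $U=\DD\setminus[r,1)$ the constant is $(1+r)^4/(16r^2)$. If $U$ is the complement of a small closed disc centered at $r$, the constant tends to $1$ as that disc shrinks. In both cases Theorem \ref{Thm:XZ} with $\Psi=\log|g|^2$ gives at best $r^{-2}$.

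Over the disc much more is true. Every extension estimate in one variable holds in all dimensions and for all weights, \emph{with the same constant}.

\begin{theorem}\label{Main:Transfer}
Let $U\subset\DD$ be an open set, $\psi$ a subharmonic function on $U$, $\Lambda$ an effective divisor on $U$, and $C>0$. The following are equivalent.
\begin{enumerate}
\item For each $a\in A^2(U,\psi)$ there is a $b\in A^2(\DD)$ such that $b-a$ vanishes on $\Lambda$ and $\|b\|^2\leq C\|a\|^2$.
\item For every semi-positive triple $(\Omega,E,\varphi)$, every holomorphic map $g:\Omega\to\DD$ and every $f\in A^2(g^{-1}(U),\varphi+\psi\circ g)$, there is an $F\in A^2(\Omega,\varphi)$ that agrees with $f$ over $\Lambda$ and satisfies $\|F\|^2\leq C\|f\|^2$.
\end{enumerate}
\end{theorem}

The case $U=r\DD$, $\psi=0$, $\Lambda=m[0]$ is Theorem \ref{Thm:XZ} for $\Psi=m\log|g|^2$. The same principle holds for the usual extension problem from any discrete family of fibres (Theorem \ref{Thm:Fibres}).

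Both theorems rest on an inequality between Bergman kernels. We write $K\preceq K'$ when $K'-K$ is a positive semi-definite kernel, and we put
\[
B(z,w):=B_\DD(z,w)=\frac1{\pi(1-z\bar w)^2}.
\]

\begin{theorem}[Correlation inequality]\label{Main:Corr}
Let $(\Omega,E,\varphi)$ be a semi-positive triple, $g:\Omega\to\DD$ a holomorphic map, $U\subset\DD$ an open set and $\psi$ a subharmonic function on $U$. Then, as kernels on $g^{-1}(U)$,
\begin{equation}\label{Eq:Corr}
B_{g^{-1}(U),\,\varphi+\psi\circ g}(x,y)\preceq\frac{B_{\Omega,\varphi}(x,y)\,B_{U,\psi}(g(x),g(y))}{B(g(x),g(y))}.
\end{equation}
\end{theorem}

Theorem \ref{Thm:FibreProd} is a symmetric version, for the fibre product of two pseudoconvex domains. Already in dimension one we get the following.

\begin{corollary}\label{Main:Cor}
If $\varphi,\psi$ are subharmonic on $\DD$ and $U,V\subset\DD$ are open, then
\[
B_{\DD,\varphi+\psi}\preceq\frac{B_{\DD,\varphi}\,B_{\DD,\psi}}{B_\DD}
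\qquad\text{and}\qquad
B_{U\cap V}\preceq\frac{B_U\,B_V}{B_\DD}.
\]
\end{corollary}

The first inequality is a sharp form, on the disc, of the estimate behind the subadditivity theorem of Demailly-Ein-Lazarsfeld \cite{DEL}. It is an equality whenever one of the weights is harmonic. The second is a Bergman kernel counterpart of Solynin's inequality for the Poincar\'e metric \cite{Solynin,KR}.

We now outline the proofs. H\"ormander's estimate shows that $L=B_{\Omega,\varphi}/B(g,g)$ is a positive semi-definite kernel. Given two such quotients $L^1,L^2$, we let the base disc grow from a point. The Bergman kernel of the fibre product then satisfies Hadamard's variational formula, which is a Riccati equation. The kernel $BL^1L^2$ satisfies the same equation up to an error term, and this term is an integral of products of three positive semi-definite kernels. A comparison argument gives \eqref{Eq:Corr}. The inequality lets us separate the variable $g$ from the others, which proves Theorem \ref{Main:Transfer}. Theorem \ref{Main:Surface} follows by summing a Poincar\'e series.

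Hadamard's formula along expanding domains was used by Hedenmalm-Jakobsson-Shimorin \cite{HJS} to prove that certain biharmonic Green functions are positive. They also found a structural formula for Bergman kernels when the weight has the opposite sign of curvature. In operator language, $L\succeq0$ says that the adjoint of multiplication by $g$ is a $2$-hypercontraction in the sense of Agler \cite{Agler}.

Two cases are left open. In Theorem \ref{Main:Surface} we do not treat neighborhoods containing non-contractible loops. In higher codimension we obtain the exact constant only for product neighborhoods (Corollary \ref{Cor:Codim}), and Remark \ref{Rmk:Ball} shows that our first step fails over the ball.

Section \ref{Sec:Pre} collects standard facts. The positivity of $L$ is proved in Section \ref{Sec:Factor}, and Theorem \ref{Main:Corr} in Section \ref{Sec:Corr}. Section \ref{Sec:Exact} contains the proofs of Theorems \ref{Main:Surface} and \ref{Main:Transfer}. Section \ref{Sec:Usual} treats extension from fibres.

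\section{Preliminaries}\label{Sec:Pre}

The product of two semi-positive triples is a semi-positive triple. Suppose that $g:\Omega\to W$ is holomorphic and that $W'\to W$ is a local biholomorphism of open Riemann surfaces. Then $\Omega\times_WW'$ is a closed submanifold of $\Omega\times W'$ and is locally biholomorphic to $\Omega$, so the pulled back data form a semi-positive triple. This applies to $g^{-1}(U)$ and to coverings of $W$.

We need the following case of the H\"ormander-Demailly theorem.

\begin{theorem}[{see \cite[Th\'eor\`emes 1.3 and 5.1]{Demailly}}]\label{Thm:Hormander}
Let $(\Omega,E,\varphi)$ be a semi-positive triple. Let $\phi$ be a smooth function and $\theta$ a smooth $(1,0)$-form with $\ddbar\phi\geq\sqrt{-1}\theta\wedge\bar\theta$. Let $v$ be a smooth $E$-valued $(n,0)$-form such that $\bar\theta\wedge v$ is $\bar\partial$-closed and $\int_\Omega|v|^2e^{-\varphi-\phi}<+\infty$. Then $\bar\partial u=\bar\theta\wedge v$ has a solution with
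\[
\int_\Omega|u|^2e^{-\varphi-\phi}\leq\int_\Omega|v|^2e^{-\varphi-\phi}.
\]
\end{theorem}

A section of a vector bundle is a function on the total space of the dual bundle. We may therefore treat Bergman kernels as scalar kernels. For $K\succeq0$, let $H(K)$ be the Hilbert space with reproducing kernel $K$.

\begin{lemma}[see \cite{Aronszajn}]\label{Lemma:Kernels}
\begin{enumerate}
\item Products, pull-backs and pointwise limits of positive semi-definite kernels are positive semi-definite. So are tensor products of operator-valued ones.
\item $f\in H(K)$ and $\|f\|\leq C$ if and only if $f(x)\overline{f(y)}\preceq C^2K(x,y)$. Moreover, $K\preceq K'$ if and only if $H(K)\subset H(K')$ contractively.
\item Let $L\succeq0$ be a kernel on $X$ and $\{\ell_j\}$ an orthonormal basis of $H(L)$. Let $K\succeq0$ be a kernel on $U$, and let $g$ map a subset $X'\subset X$ to $U$. Then $(a_j)\mapsto\sum_j(a_j\circ g)\ell_j$ is a coisometry from $\bigoplus_jH(K)$ onto the space with kernel $K(g,g)L$ on $X'$.
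\end{enumerate}
\end{lemma}

Three further facts will be used freely. The Bergman space of a product is the Hilbert tensor product of the Bergman spaces of the factors \cite[Proposition 4.3]{XZ}. The sections of a coherent ideal sheaf are closed under locally uniform limits \cite{GR}. Finally, suppose that open sets $U_j$ increase to $U\subset\CC^n$ and that psh functions $\psi_j$ on $U_j$ decrease to $\psi$. Then
\begin{equation}\label{Eq:Limit}
B_{U_j,\psi_j}\to B_{U,\psi}\quad\text{pointwise},
\end{equation}
by Montel's theorem and monotone convergence.

\section{A Factorization of Bergman Kernels}\label{Sec:Factor}

\begin{proposition}\label{Prop:Factor}
Let $(\Omega,E,\varphi)$ be a semi-positive triple and $g:\Omega\to\DD$ a holomorphic map. Then
\[
L(x,y):=\frac{B_{\Omega,\varphi}(x,y)}{B(g(x),g(y))}\succeq0.
\]
\end{proposition}

\begin{proof}
Replacing $g$ by $rg$ and letting $r\to1$, we may assume that $\sup|g|<1$. Put $a=(1+g)/(1-g)$ and $\eta=\re a$. Then $a$ is bounded, and $\eta$ is pluriharmonic with a positive lower bound. The function $\phi=-2\log\eta$ satisfies $\ddbar\phi=\sqrt{-1}\theta\wedge\bar\theta$ with $\theta=\sqrt2\,\partial\eta/\eta$. (Weights of this kind go back to Donnelly-Fefferman \cite{DF}.)

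Let $f\in H:=A^2(\Omega,\varphi)$. Since $\bar\partial(f/\eta)=-\bar\theta\wedge f/(\sqrt2\eta)$, Theorem \ref{Thm:Hormander} gives a solution of $\bar\partial u=\bar\partial(f/\eta)$ with $\int|u|^2\eta^2e^{-\varphi}\leq\frac12\|f\|^2$. Thus $F=f/\eta-u$ belongs to $H$, and
\[
\int_\Omega|f-\eta F|^2e^{-\varphi}\leq\tfrac12\|f\|^2.
\]
Let $T_\eta$ and $T_{\eta^2}$ be the Toeplitz operators on $H$ with these symbols. They are positive and invertible. Expanding the left hand side, we get
\[
\tfrac12\|f\|^2\leq2\re\inner{T_\eta f,F}-\inner{T_{\eta^2}F,F}\leq\inner{T_{\eta^2}^{-1}T_\eta f,T_\eta f}.
\]
Hence $T_{\eta^2}^{-1}\geq\frac12T_\eta^{-2}$, that is, $T_{\eta^2}\leq2T_\eta^2$.

Let $A$ be multiplication by $a$ on $H$. We have $2T_\eta=A+A^*$ and $4T_{\eta^2}=A^2+2A^*A+A^{*2}$. Therefore
\[
0\leq8T_\eta^2-4T_{\eta^2}=A^2+2AA^*+A^{*2}.
\]
The kernel function at $y$ is an eigenvector of $A^*$ with eigenvalue $\overline{a(y)}$. Testing on linear combinations of kernel functions gives $(a(x)+\overline{a(y)})^2B_{\Omega,\varphi}(x,y)\succeq0$. The proposition follows, because
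\[
a(x)+\overline{a(y)}=\frac{2\,(1-g(x)\overline{g(y)})}{(1-g(x))(1-\overline{g(y)})}.\qedhere
\]
\end{proof}

\begin{remark}\label{Rmk:Ball}
The disc cannot be replaced by the ball $\mathbb B^2$. Let $\Omega=\{z\in\mathbb B^2:|z_1|>1/2\}$. On $\{z_2=0\}$ its Bergman kernel is $\pi^{-2}\sum_{j\in\mathbb Z}(z_1\bar w_1)^j/m_j$, where $m_j=\int_{1/4}^1t^j(1-t)\,dt$. For $j\geq0$ the numbers $\eps_j=1/m_j-(j+1)(j+2)$ are positive and tend to $0$. If $B_\Omega/B_{\mathbb B^2}\succeq0$, their third differences would be nonnegative. Summing three times from infinity would give $\eps_j\leq0$.
\end{remark}

\section{A Correlation Inequality for Bergman Kernels}\label{Sec:Corr}

We first prove the inequality for smooth operator-valued weights on the disc. The geometric statements are obtained by concentrating such weights on the graph of $g$.

\subsection{Operator-Valued Weights}

Let $\calH$ be a separable Hilbert space and $\calA=A^2(\DD)\hat\otimes\calH$. Let $e_z:\calA\to\calH$ be evaluation at $z$. We identify a bounded operator $X$ on $\calA$ with its kernel $X(z,w)=e_zXe_w^*$. The identity corresponds to $B$, and the order of operators corresponds to $\preceq$. A Hermitian kernel between $-CB$ and $CB$ comes from a self-adjoint operator of norm at most $C$.

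A \textbf{weight} is a map $h$ from a neighborhood of $\overline\DD$ to the positive invertible operators on $\calH$ that is smooth in operator norm. Define $T_h$ and $K_h$ on $\calA$ by
\[
\inner{T_hf,f'}=\int_\DD\inner{hf,f'}\,d\lambda,\qquad K_h=T_h^{-1}.
\]
Then $K_h(z,w)$ is the reproducing kernel of $\calA$ for the norm $\inner{T_hf,f}^{1/2}$. Put $L_h(z,w)=K_h(z,w)/B(z,w)$, and put $h_\tau(z)=h(e^\tau z)$ for $\re\tau\leq0$. We call $h$ \textbf{admissible} if $L_{h_\tau}\succeq0$ for all such $\tau$.

\begin{theorem}\label{Thm:Core}
Let $h^1,h^2$ be admissible weights on $\calH_1,\calH_2$. Then
\[
K_{h^1\otimes h^2}(z,w)\preceq B(z,w)\,L_{h^1}(z,w)\otimes L_{h^2}(z,w).
\]
\end{theorem}

The boundary regularity that we need comes from rotations. The operator $N=z\partial_z+1$ is self-adjoint on $\calA$. Let $\calD_k$ be the domain of $N^k$, with the norm $\|N^kf\|$. Power series show that $\int_{\partial\DD}|f|^2|d\zeta|=2\inner{Nf,f}$ for $f\in\calD_1$. They also show that $z\mapsto e_z|_{\calD_2}$ extends to a norm continuous map on $\overline\DD$.

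Let $R_\theta=e^{\sqrt{-1}\theta N}$. A vector $f$ lies in $\calD_1$ if and only if $\theta\mapsto R_\theta f$ is Lipschitz, and in $\calD_2$ if and only if this map is $C^2$. Writing $R_\theta Xf=(R_\theta XR_{-\theta})R_\theta f$, we obtain:
\begin{equation}\label{Eq:Reg}
\parbox{0.8\textwidth}{\itshape if $\theta\mapsto R_\theta XR_{-\theta}$ is Lipschitz (resp. $C^2$) in norm, then $X$ is bounded on $\calD_1$ (resp. $\calD_2$).}
\end{equation}
The kernel of $R_\theta XR_{-\theta}$ is $X(e^{\sqrt{-1}\theta}z,e^{\sqrt{-1}\theta}w)$. In particular $R_\theta K_hR_{-\theta}=K_{h_{\sqrt{-1}\theta}}$, which is smooth in $\theta$. Hence $K_h$ is bounded on $\calD_2$, and for fixed $w\in\DD$ the functions $K_h(\cdot,w)$ and $L_h(\cdot,w)$ are norm continuous on $\overline\DD$. For $\zeta\in\partial\DD$ we put $L_h(z,\zeta)=L_h(\zeta,z)^*$, similarly for $K_h$, and
\[
L_{h,\zeta}(z,w)=L_h(z,\zeta)\,h(\zeta)\,L_h(\zeta,w).
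\]

\begin{lemma}\label{Lemma:Boundary}
If $L_h\succeq0$, then $L_{h,\zeta}\preceq L_h$ for every $\zeta\in\partial\DD$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$. As $z\to\zeta$, the pseudohyperbolic disc with center $z$ and radius $r$ shrinks to $\zeta$, so eventually $h\geq r\,h(\zeta)$ on it. The mean value inequality on this disc then gives
\[
\inner{T_hf,f}\geq r^3B(z,z)^{-1}\inner{h(\zeta)f(z),f(z)},\qquad f\in\calA.
\]
Since $\inner{K_h(z,z)v,v}=\sup_f|\inner{f(z),v}|^2/\inner{T_hf,f}$, letting $r\to1$ yields
\[
\limsup_{z\to\zeta}\inner{L_h(z,z)v,v}\leq\inner{h(\zeta)^{-1}v,v},\qquad v\in\calH.
\]
Now let $\ell=\sum_jL_h(\cdot,w_j)v_j$ be a finite sum, and put $M=\sum_{i,j}\inner{L_h(w_i,w_j)v_j,v_i}$. As $L_h\succeq0$, the Cauchy-Schwarz inequality gives $|\inner{\ell(z),v}|^2\leq M\inner{L_h(z,z)v,v}$. Take $v=h(\zeta)\ell(\zeta)$ and let $z\to\zeta$. We get $\inner{h(\zeta)\ell(\zeta),\ell(\zeta)}\leq M$, which is the assertion.
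\end{proof}

Next we derive Hadamard's formula in rescaled form. On kernels that depend on a real parameter $t\leq0$, consider the derivation
\[
D=z\partial_z+\bar w\partial_{\bar w}-\partial_t.
\]

\begin{lemma}\label{Lemma:Hadamard}
For any weight $h$, the kernel $K=K_{h_t}$ satisfies
\begin{equation}\label{Eq:Hadamard}
(D+2)K(z,w)=\int_{\partial\DD}K(z,\zeta)\,h_t(\zeta)\,K(\zeta,w)\,|d\zeta|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot h_t=(z\partial_z+\bar z\partial_{\bar z})h_t$. Apply the divergence theorem to the radial vector field multiplied by $\inner{h_tf,f'}$. This gives
\[
\inner{T_{\dot h_t}f,f'}+\inner{T_{h_t}Nf,f'}+\inner{T_{h_t}f,Nf'}=\int_{\partial\DD}\inner{h_tf,f'}\,|d\zeta|
\]
for polynomials $f,f'$, and by continuity for all $f,f'\in\calD_1$. Take $f=Ke_w^*v$ and $f'=Ke_z^*v'$, and use $\dot K=-KT_{\dot h_t}K$. The three terms on the left become $\inner{Xv,v'}$ with $X$ equal to $-\partial_tK(z,w)$, $(z\partial_z+1)K(z,w)$ and $(\bar w\partial_{\bar w}+1)K(z,w)$ respectively.
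\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm:Core}]
Write $h=h^1\otimes h^2$, $K^i_\tau=K_{h^i_\tau}$, $L^i_\tau=L_{h^i_\tau}$ and
\[
Q_\tau=B\,L^1_\tau\otimes L^2_\tau=K^1_\tau\otimes L^2_\tau=L^1_\tau\otimes K^2_\tau.
\]
All these products are pointwise products of kernels.

{\itshape\underline{Step 1.} Regularity of $Q_\tau$.}
There is a constant $C$ with $C^{-1}B\preceq K^i_\tau\preceq CB$ for all $\tau$. Since $L^2_\tau\succeq0$,
\[
Q_\tau\preceq CB\,\mathrm{Id}\otimes L^2_\tau=C\,\mathrm{Id}\otimes K^2_\tau\preceq C^2B.
\]
In the same way $Q_\tau\succeq C^{-2}B$. Thus $Q_\tau$ is a positive operator on $\calA=A^2(\DD)\hat\otimes\calH_1\hat\otimes\calH_2$, and $Q_\tau$ and $Q_\tau^{-1}$ are uniformly bounded. Moreover,
\[
Q_\tau-Q_{\tau'}=(K^1_\tau-K^1_{\tau'})\otimes L^2_\tau+L^1_{\tau'}\otimes(K^2_\tau-K^2_{\tau'}).
\]
The kernels $K^i_\tau-K^i_{\tau'}$ lie between $\pm C'|\tau-\tau'|B$. So the same argument shows that $Q_\tau$, and hence $Q_\tau^{-1}$, is Lipschitz in $\tau$ in operator norm.

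We have $Q_{t+\sqrt{-1}\theta}=R_\theta Q_tR_{-\theta}$. By \eqref{Eq:Reg}, both $Q_t$ and $Q_t^{-1}$ are bounded on $\calD_1$. The kernel $Q_t(z,w)$ is differentiable in $t$, and the difference quotients of $Q_t$ are bounded in norm. They therefore converge weakly to a bounded operator $\dot Q_t$ with kernel $\partial_tQ_t(z,w)$. From $Q_s^{-1}-Q_t^{-1}=-Q_s^{-1}(Q_s-Q_t)Q_t^{-1}$ we see that $Q_t^{-1}$ has the weak derivative $-Q_t^{-1}\dot Q_tQ_t^{-1}$.

{\itshape\underline{Step 2.} A differential inequality.}
We suppress $t$. Put $L^i_\zeta=L_{h^i_t,\zeta}$ and $B_\zeta(z,w)=B(z,\zeta)B(\zeta,w)$. Lemma \ref{Lemma:Hadamard}, applied to the constant weight and to $h^i$, gives
\[
(D+2)B=\int_{\partial\DD}B_\zeta\,|d\zeta|,\qquad(D+2)(BL^i)=\int_{\partial\DD}B_\zeta L^i_\zeta\,|d\zeta|.
\]
Hence $B\,DL^i=\int_{\partial\DD}B_\zeta(L^i_\zeta-L^i)\,|d\zeta|$. By the Leibniz rule,
\begin{align*}
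(D+2)Q&=\int_{\partial\DD}B_\zeta\big[L^1\otimes L^2+(L^1_\zeta-L^1)\otimes L^2+L^1\otimes(L^2_\zeta-L^2)\big]\,|d\zeta|\\
&=\int_{\partial\DD}B_\zeta\,L^1_\zeta\otimes L^2_\zeta\,|d\zeta|-\int_{\partial\DD}B_\zeta\,(L^1-L^1_\zeta)\otimes(L^2-L^2_\zeta)\,|d\zeta|.
\end{align*}
In the last line, the first integrand is $Q(z,\zeta)h_t(\zeta)Q(\zeta,w)$. The second is positive semi-definite, because $B_\zeta\succeq0$ and $L^i-L^i_\zeta\succeq0$ by Lemma \ref{Lemma:Boundary}. Therefore
\begin{equation}\label{Eq:Riccati}
2\re\inner{NQ_t\xi,\xi}-\inner{\dot Q_t\xi,\xi}\leq\int_{\partial\DD}\inner{h_t\,Q_t\xi,Q_t\xi}\,|d\zeta|
\end{equation}
for every finite sum $\xi=\sum_je_{w_j}^*v_j$.

Such sums are dense in $\calD_1$. Indeed, if $u\in\calD_1$ is orthogonal to all of them, then $\inner{(N^2u)(w),v}=\inner{Nu,Ne_w^*v}=0$ for all $w$ and $v$, so $u=0$. By Step 1, both sides of \eqref{Eq:Riccati} are continuous on $\calD_1$. Hence \eqref{Eq:Riccati} holds for all $\xi\in\calD_1$.

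{\itshape\underline{Step 3.} Comparison.}
Let $f\in\calA$ be a polynomial and put $f_t(z)=e^tf(e^tz)$, so that $\dot f_t=Nf_t$. Define
\[
q(t)=\inner{Q_t^{-1}f_t,f_t},\qquad p(t)=\int_{\{|z|<e^t\}}\inner{hf,f}\,d\lambda.
\]
The vector $\xi=Q_t^{-1}f_t$ lies in $\calD_1$. By \eqref{Eq:Riccati},
\[
q'(t)=2\re\inner{Nf_t,\xi}-\inner{\dot Q_t\xi,\xi}\leq\int_{\partial\DD}\inner{h_tf_t,f_t}\,|d\zeta|=p'(t).
\]
Both $p$ and $q$ tend to $0$ as $t\to-\infty$, so $q(0)\leq p(0)$. Since polynomials are dense, $Q_0^{-1}\leq T_h$. This means that $K_h\leq Q_0$.
\end{proof}

\subsection{Fibre Products over the Disc}

\begin{proposition}\label{Prop:Thick}
For $i=1,2$, let $(\Omega_i,E_i,\varphi_i)$ be a semi-positive triple with Bergman kernel $B_i$, and let $g_i\in\calO(\Omega_i)$ satisfy $\sup|g_i|<1$. On $\Omega_1\times\Omega_2$ put $s=g_2-g_1$ and $Z=\{s=0\}$, and let $g$ be the common value of $g_1,g_2$ on $Z$. Suppose that $F_\nu\in A^2(\Omega_1\times\Omega_2,\varphi_1+\varphi_2)$ converge pointwise on $Z$ to $f$, and that
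\[
\limsup_{\nu\to\infty}M_\nu\leq M,\quad\text{where}\quad M_\nu=\frac\nu\pi\int_{\Omega_1\times\Omega_2}|F_\nu|^2e^{-\varphi_1-\varphi_2-\nu|s|^2}.
\]
Then $f\bar f\preceq M\,B_1B_2/B(g,g)$ on $Z$.
\end{proposition}

\begin{proof}
Let $\calH_i=A^2(\Omega_i,\varphi_i)$. Let $h^i(z)$ be the Toeplitz operator on $\calH_i$ with symbol $\frac{2\nu}\pi e^{-2\nu|z-g_i|^2}$. Since $g_i$ is bounded, $h^i$ is a weight. The space $A^2(\DD)\hat\otimes\calH_i$, with the norm given by $h^i_\tau$, is the Bergman space of $\DD\times\Omega_i$ with the weight
\[
\varphi_i+2\nu|e^\tau z-g_i|^2-\log(2\nu/\pi).
\]
Its Bergman kernel is obtained by pairing $K_{h^i_\tau}(z,w)$ with kernel functions of $\calH_i$, and these span a dense subspace. So Proposition \ref{Prop:Factor}, applied to the function $z$ on $\DD\times\Omega_i$, shows that $h^i$ is admissible.

Regard $F_\nu$ as a constant map from $\DD$ to $\calH_1\hat\otimes\calH_2$. The identity
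\[
\int_\CC\frac{4\nu^2}{\pi^2}e^{-2\nu|z-g_1|^2-2\nu|z-g_2|^2}\,d\lambda(z)=\frac\nu\pi e^{-\nu|s|^2}
\]
gives $\inner{T_{h^1\otimes h^2}F_\nu,F_\nu}\leq M_\nu$. Let $\widehat B_i$ be the Bergman kernel of $\DD\times\Omega_i$ described above, for $\tau=0$, restricted to the graph $\{z=g_i\}\cong\Omega_i$. By Theorem \ref{Thm:Core} and Lemma \ref{Lemma:Kernels}(2),
\begin{equation}\label{Eq:Thick}
F_\nu\overline{F_\nu}\preceq M_\nu\,\widehat B_1\widehat B_2/B(g,g)\quad\text{on }Z.
\end{equation}

Let $d=1-\max_i\sup|g_i|>0$ and $\kappa_\nu=(1-e^{-2\nu d^2})^{-1}$. If $\Phi$ is holomorphic on $\DD\times\Omega_i$, the mean value inequality on circles centered at $g_i(x)$ gives
\[
|\Phi(g_i(x),x)|^2\leq\kappa_\nu\int_\DD|\Phi(z,x)|^2\,\frac{2\nu}\pi e^{-2\nu|z-g_i(x)|^2}\,d\lambda(z).
\]
Integrating over $\Omega_i$ shows that $\widehat B_i\preceq\kappa_\nu B_i$. The kernels $\widehat B_2/B(g,g)$ and $B_1/B(g,g)$ are positive semi-definite by Proposition \ref{Prop:Factor}. We may therefore replace one factor at a time:
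\[
\frac{\widehat B_1\widehat B_2}{B(g,g)}\preceq\kappa_\nu\frac{B_1\widehat B_2}{B(g,g)}\preceq\kappa_\nu^2\frac{B_1B_2}{B(g,g)}.
\]
Now let $\nu\to\infty$ in \eqref{Eq:Thick}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Main:Corr}]
Replacing $(g,U,\psi)$ by $(rg,rU,\psi(\cdot/r))$ and letting $r\to1$, we may assume that $\sup|g|<1$. Fix $f\in A^2(g^{-1}(U),\varphi+\psi\circ g)$. Let $V\Subset U$ be open, and let $\psi'\geq\psi$ be smooth and subharmonic near $\overline V$. Choose $\eps>0$ such that $\psi'$ is defined near the compact set $V^*=\{\operatorname{dist}(\cdot,V)\leq2\eps\}\subset U$. Then $\int_{g^{-1}(V^*)}|f|^2e^{-\varphi}<+\infty$.

We apply Proposition \ref{Prop:Thick} to $\Omega\times V$, with $s(x,u)=u-g(x)$ and with the weights $\varphi$ and $\psi'$. Let $0\leq\chi\leq1$ be a smooth function on $\CC$ that equals $1$ on $\{|s|\leq\eps\}$ and is supported in $\{|s|<2\eps\}$. The form $F_0=\chi(s)f(x)\wedge du$ is smooth on $\Omega\times V$. Integrating first in $u$ and using dominated convergence, we find
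\[
\limsup_{\nu\to\infty}\frac\nu\pi\int_{\Omega\times V}|F_0|^2e^{-\varphi-\psi'-\nu|s|^2}\leq\int_{g^{-1}(V^*)}|f|^2e^{-\varphi-\psi'\circ g}\leq\|f\|^2.
\]
The form $\bar\partial F_0=d\bar s\wedge\frac{\partial\chi}{\partial\bar s}f\wedge du$ is supported in $\{|s|\geq\eps\}$. Theorem \ref{Thm:Hormander}, with $\phi=\nu|s|^2$ and $\theta=\sqrt\nu\,ds$, gives $v_\nu$ such that $\bar\partial v_\nu=\bar\partial F_0$ and
\[
\nu\int_{\Omega\times V}|v_\nu|^2e^{-\varphi-\psi'-\nu|s|^2}\leq Ce^{-\nu\eps^2},
\]
where $C$ is independent of $\nu$. On $\{|s|<\eps\}$ the form $v_\nu$ is holomorphic, and $\int_{\{|s|<\eps\}}|v_\nu|^2e^{-\varphi-\psi'}\leq C/\nu$. Hence $v_\nu\to0$ pointwise on $Z\cong g^{-1}(V)$.

The holomorphic sections $F_\nu=F_0-v_\nu$ thus satisfy the hypotheses of Proposition \ref{Prop:Thick} with $M=\|f\|^2$. We conclude that
\[
f\bar f\preceq\|f\|^2\,B_{\Omega,\varphi}\,B_{V,\psi'}(g,g)/B(g,g)\quad\text{on }g^{-1}(V).
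\]
Let $V$ increase to $U$ and $\psi'$ decrease to $\psi$, and use \eqref{Eq:Limit}. Since $f$ is arbitrary, \eqref{Eq:Corr} follows from Lemma \ref{Lemma:Kernels}(2).
\end{proof}

Corollary \ref{Main:Cor} is the case where $\Omega=\DD$ or $\Omega=V$, and $g$ is the inclusion.

\begin{theorem}\label{Thm:FibreProd}
For $i=1,2$, let $\Omega_i\subset\DD\times\CC^{n_i}$ be a pseudoconvex domain with a psh function $\varphi_i$. Let $Z=\{(z,y_1,y_2):(z,y_i)\in\Omega_i,\ i=1,2\}$. Then
\[
B_{Z,\varphi_1+\varphi_2}\preceq B_{\Omega_1,\varphi_1}\,B_{\Omega_2,\varphi_2}/B_\DD.
\]
\end{theorem}

\begin{proof}
Identify $Z$ with a hyperplane section of $\Omega_1\times\Omega_2$. By Cartan's theorem, any $f\in A^2(Z,\varphi_1+\varphi_2)$ extends to some $F\in\calO(\Omega_1\times\Omega_2)$. Take pseudoconvex open sets $\Omega_i'\Subset\Omega_i$, and smooth psh functions $\varphi_i'\geq\varphi_i$ near their closures. Proposition \ref{Prop:Thick} applies to these data with $F_\nu=F$ and $M=\|f\|^2$. We finish with \eqref{Eq:Limit} and Lemma \ref{Lemma:Kernels}(2).
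\end{proof}

\section{Exact Constants in \texorpdfstring{$L^2$}{L2} Extensions of Openness Type}\label{Sec:Exact}

\subsection{Maps to the Disc: Separation of Variables}

Let $(\Omega,E,\varphi)$ be a semi-positive triple and $g:\Omega\to\DD$ a holomorphic map. Let $L$ be the kernel in Proposition \ref{Prop:Factor}. Then $\calE=H(L)$ is a Hilbert space of holomorphic sections of $K_\Omega\otimes E$. Fix an orthonormal basis $\{\ell_j\}$ of $\calE$. This one family serves for all $U$ and $\psi$.

\begin{proposition}\label{Prop:Separation}
\begin{enumerate}
\item The map $J:(b_j)\mapsto\sum_j(b_j\circ g)\ell_j$ is a coisometry from $A^2(\DD)\hat\otimes\calE$ onto $A^2(\Omega,\varphi)$.
\item Let $U\subset\DD$ be open and let $\psi$ be subharmonic on $U$. Every $f\in A^2(g^{-1}(U),\varphi+\psi\circ g)$ can be written as
\[
f=\sum\nolimits_j(a_j\circ g)\ell_j,\qquad a_j\in A^2(U,\psi),\qquad\sum\nolimits_j\|a_j\|^2\leq\|f\|^2.
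\]
\end{enumerate}
All these series converge locally uniformly.
\end{proposition}

\begin{proof}
Since $B_{\Omega,\varphi}=B(g,g)L$, part (1) is Lemma \ref{Lemma:Kernels}(3). By Theorem \ref{Main:Corr}, $f$ lies in $H(B_{U,\psi}(g,g)L)$ with norm at most $\|f\|$, so part (2) follows from the same lemma. Locally uniform convergence follows from the Cauchy-Schwarz inequality, as the kernels are locally bounded.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Main:Transfer}]
Statement (1) is the special case $\Omega=\DD$, $g=\mathrm{id}$, $\varphi=0$ of (2). Conversely, assume (1), and write $f=\sum_j(a_j\circ g)\ell_j$ as in Proposition \ref{Prop:Separation}(2). Choose $b_j\in A^2(\DD)$ such that $b_j-a_j$ vanishes on $\Lambda$ and $\|b_j\|^2\leq C\|a_j\|^2$. Then $F=\sum_j(b_j\circ g)\ell_j$ satisfies
\[
\|F\|^2\leq\sum\nolimits_j\|b_j\|^2\leq C\|f\|^2.
\]
Each $\ell_j$ lies in $A^2(\Omega,\varphi)$ by Proposition \ref{Prop:Separation}(1). So every term of the series $F-f=\sum_j((b_j-a_j)\circ g)\ell_j$ has coefficients in the coherent ideal $g^*\calO(-\Lambda)\cdot\calI(\varphi)$, and so does the sum.
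\end{proof}

\subsection{Maps to a Riemann Surface: Poincar\'e Series}

Suppose first that $W$ is the interior of a compact bordered Riemann surface. Let $p:\DD\to W$ be the universal covering with $p(0)=z_0$. Let $c=c_W(z_0)$, computed in the coordinate of $\DD$. The deck group $\Gamma$ is free, and its Dirichlet polygon stays at a positive distance from the limit set. Let $\calF$ be a Borel fundamental set contained in the closed polygon.

Put $b=\gamma^{-1}(0)$ for $\gamma\in\Gamma$. Then $|\gamma'(z)|=(1-|b|^2)/|1-\bar bz|^2$, and the denominator has a uniform positive lower bound on $\calF$. Also $\sum_\gamma(1-|b|)<+\infty$, because $W$ has a Green function. Hence
\begin{equation}\label{Eq:Summable}
\sum_{\gamma\in\Gamma}\ \sup_\calF|\gamma'|<+\infty.
\end{equation}
The next lemma restates Suita's inequality for flat bundles in terms of $\Gamma$. For the scalar series, compare Pommerenke-Suita \cite{PS}.

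\begin{lemma}\label{Lemma:Flat}
For every unitary representation $\sigma$ of $\Gamma$ on a Hilbert space,
\[
S_\sigma:=\sum_{\gamma\in\Gamma}\gamma'(0)\,\sigma(\gamma)^{-1}\geq c^2\,\mathrm{Id}.
\]
\end{lemma}

\begin{proof}
Assume first that $\sigma$ is finite dimensional. Holomorphic $1$-forms on $W$ with values in the associated flat bundle correspond to forms $F=u\,dz$ on $\DD$ with $\gamma^*F=\sigma(\gamma)F$. Given a vector $v$, the series $\calP v=\sum_\gamma\gamma'\,\sigma(\gamma)^{-1}v\,dz$ is such a form, and it is $L^2$ on $W$ by \eqref{Eq:Summable}. If $F$ is $L^2$ on $W$, then $u\in L^1(\DD)$ by \eqref{Eq:Summable}, and
\[
\inner{F,\calP v}=\sum_\gamma\int_\calF\inner{u\circ\gamma,v}|\gamma'|^2d\lambda=\int_\DD\inner{u,v}\,d\lambda=\pi\inner{u(0),v}.
\]
In particular $\|\calP v\|^2=\pi\inner{S_\sigma v,v}$.

Choose a coordinate $w$ near $z_0$ such that $G_W(\cdot,z_0)=\log|cw|$ and $dw=dz$ at $z_0$. Apply Theorem \ref{Thm:XZ} to $v\,dw$, with $\Psi=2G_W(\cdot,z_0)$ and $a$ large. We obtain $F$ with $u(0)=v$ and $\|F\|^2\leq\pi c^{-2}|v|^2$. Therefore
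\[
\pi^2|v|^4\leq\|F\|^2\|\calP v\|^2\leq\pi^2c^{-2}|v|^2\inner{S_\sigma v,v}.
\]

For general $\sigma$ we use a standard approximation (cf. \cite{Choi}). Fix $v$, and let $V_m$ be spanned by the vectors $\sigma(\gamma)v$ with $\gamma$ of word length at most $m$. For each free generator $\alpha$, extend the isometry $\sigma(\alpha):V_m\cap\sigma(\alpha)^{-1}V_m\to V_m$ to a unitary operator on $V_m$. This defines a finite dimensional representation $\sigma_m$ with $\sigma_m(\gamma)v=\sigma(\gamma)v$ for all $\gamma$ of length at most $m$. By \eqref{Eq:Summable}, $\inner{S_\sigma v,v}=\lim_m\inner{S_{\sigma_m}v,v}\geq c^2|v|^2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Main:Surface}]
We may assume that $U$ is connected. In Steps 1--3, $W$ is a bordered surface as above.

{\itshape\underline{Step 1.} The covering space.}
Let $\widetilde\Omega=\{(z,x)\in\DD\times\Omega:p(z)=g(x)\}$, so that $\Omega=\widetilde\Omega/\Gamma$. Apply Proposition \ref{Prop:Separation} to the pulled back triple and the function $z$ on $\widetilde\Omega$. We get $L$, $\calE$ and a coisometry $J$ from $A^2(\DD)\hat\otimes\calE$ onto $\widetilde H=A^2(\widetilde\Omega,\varphi)$.

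The kernel $B_{\widetilde\Omega,\varphi}$ is $\Gamma$-invariant, and $B(\gamma z,\gamma w)\gamma'(z)\overline{\gamma'(w)}=B(z,w)$. So $\gamma^*L=\gamma'(z)\overline{\gamma'(w)}L$. Hence the formula
\[
\gamma^*e=\gamma'(z)\,\sigma(\gamma)^{-1}e,\qquad e\in\calE,
\]
defines a unitary representation $\sigma$ of $\Gamma$ on $\calE$.

For sections on $\widetilde\Omega$, write $\equiv$ for agreement over $[0]$. Let $\calE_0$ be the orthogonal complement of the closed subspace $\{e\in\calE:e\equiv0\}$, and let $P$ be the orthogonal projection onto $\calE_0$. Then $e\equiv Pe$ for all $e\in\calE$.

For $\alpha\in A^2(\DD)\hat\otimes\calE$ we have $J\alpha\equiv\alpha(0)$, since $\alpha-\alpha(0)$ is divisible by $z$. Thus $J\alpha=0$ implies $\alpha(0)\perp\calE_0$. It follows that $1\otimes e\perp\ker J$ for $e\in\calE_0$, and so
\begin{equation}\label{Eq:Pairing}
\inner{J\alpha,e}_{\widetilde H}=\inner{\alpha,1\otimes e}=\pi\inner{\alpha(0),e}_\calE,\qquad e\in\calE_0.
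\end{equation}

{\itshape\underline{Step 2.} Descent.}
For $e\in\calE_0$ put $\calP e=\sum_\gamma\gamma^*e$. The $L^2$ norm of $\gamma^*e$ on $\{z\in\calF\}$ is at most $\sqrt\pi\sup_\calF|\gamma'|\,\|e\|_\calE$. By \eqref{Eq:Summable} the series converges absolutely in $L^2$ over $\calF$ and over each of its translates. It therefore converges locally uniformly and defines an element of $A^2(\Omega,\varphi)$. Unfolding the integral and using \eqref{Eq:Pairing} with $\alpha=\gamma'\otimes\sigma(\gamma)^{-1}e$, we get
\[
\int_\Omega|\calP e|^2e^{-\varphi}=\sum_\gamma\inner{\gamma^*e,e}_{\widetilde H}=\pi\inner{S_\sigma e,e}_\calE.
\]
Termwise comparison also gives $\calP e\equiv S_\sigma e\equiv PS_\sigma e$.

By Lemma \ref{Lemma:Flat}, the operator $S_0=PS_\sigma|_{\calE_0}$ satisfies $S_0\geq c^2\,\mathrm{Id}$. Hence, for any $e_0\in\calE_0$, the section $F=\calP(S_0^{-1}e_0)$ satisfies
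\begin{equation}\label{Eq:Descent}
F\equiv e_0\quad\text{and}\quad\int_\Omega|F|^2e^{-\varphi}=\pi\inner{e_0,S_0^{-1}e_0}_\calE\leq\pi c^{-2}\|e_0\|_\calE^2.
\end{equation}

{\itshape\underline{Step 3.} The extension.}
The loops of $U$ are contractible in $W$. So $p$ maps the component $\widetilde U\ni0$ of $p^{-1}(U)$ biholomorphically onto $U$, and we may regard $f$ as a section on $\{z\in\widetilde U\}\subset\widetilde\Omega$. Write $f=\sum_ja_j(z)\ell_j$ as in Proposition \ref{Prop:Separation}(2), and put $e_0=P\sum_ja_j(0)\ell_j$. Then $f\equiv e_0$ and
\[
\|e_0\|_\calE^2\leq\sum\nolimits_j|a_j(0)|^2\leq B_{\widetilde U}(0,0)\|f\|^2.
\]
Together with \eqref{Eq:Descent}, this proves \eqref{Eq:Surface}.

{\itshape\underline{Step 4.} General $W$.}
Exhaust $U$ and $W$ by smoothly bounded domains $z_0\in U_k\Subset U$ and $W_k\Subset W$. As $\pi_1(U_k)$ is finitely generated, we can arrange that $U_k\subset W_k$ and that the loops of $U_k$ are contractible in $W_k$. We obtain extensions $F_k$ on $g^{-1}(W_k)$. Since $B_{U_k}(z_0,z_0)\to B_U(z_0,z_0)$ and $c_{W_k}(z_0)\geq c_W(z_0)$, Montel's theorem and Fatou's lemma give the required $F$.

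{\itshape\underline{Step 5.} Sharpness.}
Take $u\in\calO(W)$ with divisor $[z_0]$, and let $\eta=\log|u|-G_W(\cdot,z_0)$. This function is harmonic. For such $\eta$, the equality case of the extended Suita conjecture (see \cite{Yamada,GZ2015,XZSuita}) states that
\[
\pi B_{W,2\eta}(z_0,z_0)=c_W(z_0)^2e^{2\eta(z_0)}.
\]
On $U$, the function $\eta$ has a single-valued conjugate, so $B_{U,2\eta}(z_0,z_0)=e^{2\eta(z_0)}B_U(z_0,z_0)$. For $\Omega=W$, $g=\mathrm{id}$ and $\varphi=2\eta$, the least possible constant is the ratio $B_{U,2\eta}(z_0,z_0)/B_{W,2\eta}(z_0,z_0)$. This is the constant in \eqref{Eq:Surface}.
\end{proof}

\begin{remark}
For $\Omega=W$ and a subharmonic $\varphi$, Theorem \ref{Main:Surface} reads
\[
\frac{\pi B_{W,\varphi}(z_0,z_0)}{c_W(z_0)^2}\geq\frac{B_{U,\varphi}(z_0,z_0)}{B_U(z_0,z_0)}.
\]
If $U$ is simply connected, the right hand side is at least $e^{\varphi(z_0)}$ by \cite{Blocki2013}. So this strengthens the weighted Suita inequality. Taking $W$ simply connected as well, we see that $B_{U,\varphi}/B_U$, on the diagonal, increases with the simply connected domain $U$.
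\end{remark}

\subsection{Application: Higher Codimension}

\begin{corollary}\label{Cor:Codim}
For $1\leq i\leq m$, let $(W_i,U_i,z_i)$ be as in Theorem \ref{Main:Surface}. Let $(\Omega,E,\varphi)$ be a semi-positive triple and $g:\Omega\to\prod_iW_i$ a holomorphic map. For each $f\in A^2(g^{-1}(\prod_iU_i),\varphi)$ there is an $F\in A^2(\Omega,\varphi)$ with $F=f$ on $g^{-1}(z_1,\dots,z_m)$ and
\[
\|F\|^2\leq\prod_{i=1}^m\frac{\pi B_{U_i}(z_i,z_i)}{c_{W_i}(z_i)^2}\ \|f\|^2.
\]
The constant is optimal for every choice of the $(W_i,U_i,z_i)$.
\end{corollary}

\begin{proof}
Let $\Omega_k=\{x\in\Omega:g_i(x)\in U_i\text{ for all }i>k\}$. By Section \ref{Sec:Pre}, each $\Omega_k$ carries a semi-positive triple. For $k=1,\dots,m$, apply Theorem \ref{Main:Surface} to $g_k:\Omega_k\to W_k$ to pass from $\Omega_{k-1}$ to $\Omega_k$. Sharpness follows by taking the product of the examples in Step 5.
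\end{proof}

\section{Extension from Several Fibres}\label{Sec:Usual}

Ohsawa \cite{OhsawaV} related $L^2$ extension to Seip's theory of interpolation in Bergman spaces. The following theorem shows that the unweighted interpolation problem determines the extension problem completely, including its constants.

\begin{theorem}\label{Thm:Fibres}
Let $\{z_k\}$ be a discrete set of distinct points in $\DD$, and let $\mu_k>0$. The following are equivalent.
\begin{enumerate}
\item Whenever $\sum_k\mu_k|a_k|^2<+\infty$, there is a $b\in A^2(\DD)$ with $b(z_k)=a_k$ for all $k$ and $\|b\|^2\leq\sum_k\mu_k|a_k|^2$.
\item Let $n\geq1$, let $\Omega\subset\DD\times\CC^{n-1}$ be any pseudoconvex domain, and let $\varphi$ be psh on $\Omega$. Let $f_k$ be holomorphic on the fibre $S_k=\Omega\cap\{z=z_k\}$. Whenever the right hand side below is finite, there is an $F\in\calO(\Omega)$ with $F|_{S_k}=f_k$ for all $k$ and
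\[
\int_\Omega|F|^2e^{-\varphi}d\lambda\leq\sum_k\mu_k\int_{S_k}|f_k|^2e^{-\varphi}d\lambda.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is the case $\Omega=\DD$, $\varphi=0$ of (2). Assume (1). We use the optimal extension theorem for one fibre \cite{Blocki2013,GZ2015}, composed with an automorphism of $\DD$. It gives an extension $F_k\in A^2(\Omega,\varphi)$ of $f_k$ with $\|F_k\|^2\leq\|f_k\|^2/B(z_k,z_k)$.

By Proposition \ref{Prop:Separation}(1), we can write $F_k=\sum_jb_{kj}(z)\ell_j$ with $\sum_j\|b_{kj}\|^2=\|F_k\|^2$. Put $a_{kj}=b_{kj}(z_k)$. Then
\[
f_k=\sum\nolimits_ja_{kj}\,\ell_j|_{S_k}\quad\text{and}\quad\sum\nolimits_j|a_{kj}|^2\leq\|f_k\|^2.
\]
For each $j$, choose $b_j\in A^2(\DD)$ with $b_j(z_k)=a_{kj}$ for all $k$ and $\|b_j\|^2\leq\sum_k\mu_k|a_{kj}|^2$. The function $F=\sum_jb_j(z)\ell_j$ extends every $f_k$, and $\|F\|^2\leq\sum_j\|b_j\|^2\leq\sum_k\mu_k\|f_k\|^2$.
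\end{proof}

\begin{remark}
For finitely many points, (1) says that the matrix $(B(z_k,z_l))_{k,l}$ dominates $\operatorname{diag}(\mu_k^{-1})$. For $\mu_k=C(1-|z_k|^2)^2$, Seip \cite{Seip} proved that (1) holds with some $C$ exactly when $\{z_k\}$ is uniformly discrete with upper uniform density less than $1/2$. This condition is therefore necessary and sufficient for (2), and the best constant in (2) is the interpolation constant of the sequence in $A^2(\DD)$.
\end{remark}

\end{document}
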